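\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gh}{\widehat G}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathscr S}
\newcommand{\wP}{\widetilde P}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the sharp $L^p$-bounds]{A short proof of the sharp $L^p$-bounds for pseudo-differential operators on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35S05; Secondary 22E30, 42B25.}
\keywords{Compact Lie groups, pseudo-differential operators, Fefferman's theorem, Paley's inequality.}

\begin{abstract}
Let $G$ be a compact Lie group. We give a direct proof of the theorem of Delgado and Ruzhansky that extends C.~Fefferman's sharp $L^p$ bounds to the classes $\Sym^m_{\rho,\delta}(G)$ of matrix symbols. The pairing $\jp{Af,g}$ is dominated by local $L^2$ means of the dyadic pieces of $f$ and $g$, and a covering argument shows that these means satisfy an inequality of Paley type. The theorem then follows from H\"older's inequality, including the endpoints and the case $\delta=\rho$. The proof does not assume the $L^2$ theorem, and it uses no symbolic calculus, no $H^1$ or $BMO$ theory and no complex interpolation.
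\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $L^p$ theory of operators of type $(\rho,\delta)$ with $\rho<1$. On $\mathbb R^n$, Fefferman \cite{Fe} showed that such operators lose $n(1-\rho)|\frac1p-\frac12|$ derivatives in $L^p$. Local coordinates carry his theorem to compact manifolds only under restrictions that force $\rho>\frac12$. On a compact Lie group $G$ one can instead use the quantization
\begin{equation}\label{quant}
Af(x)=\sigma(x,D)f(x)=\sum_{[\xi]\in\Gh}d_\xi\Tr\big(\xi(x)\sigma(x,\xi)\widehat f(\xi)\big)
\end{equation}
and the symbol classes $\Sym^m_{\rho,\delta}(G)$ of Ruzhansky and Turunen \cite{RT}, which make sense for every $\rho$. Delgado and Ruzhansky proved the following result for these classes \cite[Theorems 1.2 and 4.15]{DR}.

\begin{thmA}
Let $\dim G=n$, $0\le\delta<\rho<1$ and $0\le\nu<n(1-\rho)/2$. If $\sigma\in\Sym^{-\nu}_{\rho,\delta}(G)$, then $\sigma(x,D)$ is bounded on $L^p(G)$ whenever $|\frac1p-\frac12|\le\frac{\nu}{n(1-\rho)}$.
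\end{thmA}

Their proof follows Fefferman's and has four components: Fischer's $L^2$ theorem \cite[Proposition 8.1]{Fi}; the symbolic calculus, needed for adjoints and for compositions with powers of the Laplacian; an $L^\infty$--$BMO$ estimate; and interpolation of an analytic family with a $BMO$ endpoint. Cardona and Ruzhansky \cite{CR} extended this scheme to subelliptic classes and to $\delta=\rho$. The simplest earlier argument that we know is that of Cardona, Yeghoyan and Ruzhansky \cite{CYR}, who derive the endpoint bounds from kernel estimates in the manner of \'Alvarez and Hounie \cite{AH}. They too start from Fischer's $L^2$ theorem and reach $L^p$ through $H^1$ and $BMO$.

We give a proof that needs none of the four components. Section \ref{SEC:mot} explains the idea, Section \ref{SEC:pre} collects the classical facts that we use, and Section \ref{SEC:Lp} contains the proofs. Our main statement, which reappears as Theorem \ref{main}, is the following.

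\begin{thm}\label{intro}
Let $G$ be a compact Lie group of dimension $n\ge1$, and let $0<\rho<1$, $0\le\delta\le\rho$ and $1<p<\infty$. If $\sigma\in\Sym^{-\nu}_{\rho,\delta}(G)$ with
\[
\nu\ge n(1-\rho)\Big|\frac1p-\frac12\Big|,
\]
then $\sigma(x,D)$ is bounded on $L^p(G)$.
\end{thm}

This contains Theorem A, and also the boundedness for all $1<p<\infty$ at $\nu=n(1-\rho)/2$ obtained in \cite[Theorem 4.13]{DR}. The statement is thus known, and our contribution is the proof. The $L^\infty$--$BMO$ bound is no longer a step in the argument, but we recover it in Theorem \ref{bmo}. We do not discuss the separate result of \cite{DR} on symbols of finite regularity.

The proof combines ideas from several sources. Freezing the variable $x$ of a symbol by Sobolev embedding is a standard device, used on compact groups in \cite[Section 10.5]{RT} and \cite[Theorem 4.8]{DR}. We apply it on balls of radius $2^{-j\rho}$ and freeze a decaying factor of the kernel along with the symbol. Lemma \ref{freq} is a form of Bony's paradifferential truncation \cite{Bo}, developed on compact groups by Shao \cite{Sh}. On $\mathbb R^n$, the closest results are those of Pramanik, Rogers and Seeger \cite{PRS} and of Park \cite{Pa}, who show that for $\rho<1$ the dyadic pieces may be summed in $\ell^p$; the proof in \cite{PRS} uses the sharp maximal function. Local $L^2$ analysis at the scale $2^{-j\rho}$ also underlies the weighted inequalities of Beltran and Bennett \cite{BB} and Beltran \cite{Be}. We sum the pieces by Marcinkiewicz interpolation after a change of measure, which is Zygmund's way of proving Paley's inequality \cite[Chapter XII]{Zy}.

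\section{Motivation and applications}\label{SEC:mot}

The range $\rho\le\frac12$ occurs in simple examples. On $\mathrm{SU}(2)$, the sub-Laplacian $X^2+Y^2$ and the operator $X^2+Y^2-Z$ have parametrices with symbols in $\Sym^{-1}_{1/2,0}$, see \cite{RTW}. Theorem \ref{intro} applies to them for every $1<p<\infty$. Further examples are given in \cite[Section 2]{DR}.

The following informal picture guides the proof. At frequency $2^j$ there are two lengths: the wavelength $2^{-j}$, and the larger distance $r_j=2^{-j\rho}$ over which the operator can move mass. The operator should therefore respect $L^2$ means over balls of radius $r_j$, up to the factor $2^{-j\nu}$. Such a ball holds about $\omega_j=2^{jn(1-\rho)}$ balls of radius $2^{-j}$, so passing between its $L^2$ and $L^p$ means costs $\omega_j^{|1/p-1/2|}$. This accounts for the critical order. At that order no decay in $j$ is left, and it is the geometric growth of $\omega_j$ that allows the frequencies to be summed.

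\section{Preliminaries}\label{SEC:pre}

We give $G$ its Haar probability measure and a bi-invariant Riemannian metric. Let $d$ be the minimum of $1$ and the Riemannian distance; with this convention $G$ need not be connected. Put $|x|=d(x,e)$ and let $B(x,r)$ be the closed ball. Then $B(x,1)=G$ and $|B(x,r)|\asymp r^n$ for $0<r\le2$. Hence
\begin{equation}\label{vol}
\int_G(1+|x|/r)^{-s}\,dx\lesssim r^n\qquad(s>n,\ 0<r\le1).
\end{equation}
Let $X_1,\dots,X_n$ be orthonormal left-invariant vector fields, and write $\partial^\beta=X_1^{\beta_1}\cdots X_n^{\beta_n}$ and $L=-\sum X_i^2$. The embedding $W^{n,1}\subset L^\infty$ on a cube, rescaled in exponential coordinates at $x$, gives
\begin{equation}\label{sob}
|V(x)|\lesssim r^{-n}\sum_{|\beta|\le n}\int_{B(x,r)}r^{|\beta|}|\partial^\beta V(u)|\,du
\qquad(V\in C^\infty(G),\ 0<r\le1).
\end{equation}

For $[\xi]$ in the unitary dual $\Gh$, let $d_\xi$ be its dimension, define $\lambda_\xi\ge0$ by $L\xi=\lambda_\xi^2\xi$, and put $\jp\xi=(1+\lambda_\xi^2)^{1/2}$. We use the conventions
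\[
\widehat f(\xi)=\int_Gf(x)\xi(x)^*dx,\qquad (f*\kappa)(x)=\int_Gf(y)\kappa(y^{-1}x)\,dy .
\]
Then $\widehat{f*\kappa}=\widehat\kappa\,\widehat f$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\|f*\kappa\|_2^2\le\sum_{[\xi]\in\Gh}d_\xi\|\widehat\kappa(\xi)\|_{op}^2\|\widehat f(\xi)\|_{HS}^2 .
\end{equation}

We say that $f$ \emph{has frequencies in} $I\subset\mathbb R$ if $\widehat f(\xi)=0$ whenever $\lambda_\xi\notin I$. A product of matrix coefficients of $\xi$ and $\eta$ is a matrix coefficient of $\xi\otimes\eta$, and every irreducible component $\pi$ of $\xi\otimes\eta$ satisfies
\begin{equation}\label{prod}
|\lambda_\pi-\lambda_\eta|\le\lambda_\xi .
\end{equation}
Indeed, if $v$ is a unit vector of that component, then the $n$-tuples $((d\xi(X_i)\otimes I)v)_i$ and $((I\otimes d\eta(X_i))v)_i$ have lengths $\lambda_\xi$ and $\lambda_\eta$, and their sum has length $\lambda_\pi$.

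To define the symbol classes, fix any strongly admissible family $q=(q_1,\dots,q_\ell)$. This means that the $q_i$ are smooth functions whose only common zero is $e$, and whose differentials at $e$ are nonzero and have rank $n$. In particular $|q(y)|\gtrsim|y|$ on $G$. The difference operators are given by $\Delta^\alpha\widehat\kappa=\widehat{q^\alpha\kappa}$, and $\sigma\in\Sym^{-\nu}_{\rho,\delta}(G)$ means that $\sigma$ is smooth in $x$ and
\begin{equation}\label{symb}
\|\Delta^\alpha\partial_x^\beta\sigma(x,\xi)\|_{op}\le C_{\alpha\beta}\jp\xi^{-\nu-\rho|\alpha|+\delta|\beta|}
\qquad\text{for all }\alpha,\beta .
\end{equation}
If $k_u$ is the distribution with $\widehat{k_u}=\sigma(u,\cdot)$, then \eqref{quant} reads $Af(x)=(f*k_x)(x)$.

For $\varphi\in C_c^\infty(0,\infty)$ and $j\ge1$, write $\varphi(2^{-j}\sqrt L)f=f*K_j$. We need the standard estimate
\begin{equation}\label{ker}
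|K_j(x)|+2^{-j}|\nabla K_j(x)|\le C_M2^{jn}(1+2^j|x|)^{-M}\qquad\text{for every }M .
\end{equation}
We recall its proof, which goes back to \cite{CGT}. Extend $\varphi$ to an even function. For any even Schwartz function $\varphi$, the case $M=0$ follows from $K_j=\sum d_\xi\varphi(2^{-j}\lambda_\xi)\Tr\xi$ and Weyl's bound $\sum_{\lambda_\xi\le\lambda}d_\xi^2\lesssim(1+\lambda)^n$, with $C_0$ a Schwartz seminorm of $\varphi$. Now let $R=2^j|x|\ge1$, and take an even $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. The formula
\[
\varphi(2^{-j}\sqrt L)=\frac1{2\pi}\int_{\mathbb R}\widehat\varphi(s)\cos(2^{-j}s\sqrt L)\,ds
\]
and finite propagation speed show that $K_j$ does not change near $x$ when $\widehat\varphi(s)$ is multiplied by $1-\chi(s/R)$. After this change every Schwartz seminorm is $O(R^{-M})$, which proves \eqref{ker}.

Choose real $\psi,\widetilde\psi\in C_c^\infty(0,\infty)$ such that $\psi$ is supported in $[\frac12,2]$, $\sum_{j\ge1}\psi(2^{-j}\lambda)=1$ for $\lambda\ge2$, and $\widetilde\psi=1$ on $[\frac14,4]$. For $j\ge1$ put
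\[
P_j=\psi(2^{-j}\sqrt L),\quad \wP_j=\widetilde\psi(2^{-j}\sqrt L),\quad
I_j=[2^{j-1},2^{j+1}],\quad\widetilde I_j=[2^{j-2},2^{j+2}],
\]
and let $P_0=I-\sum_{j\ge1}P_j$. By \eqref{vol} and \eqref{ker}, the operators $P_j$ and $\wP_j$, $j\ge1$, are uniformly bounded on $L^\infty$ and map $L^1$ to $L^2$ with norm $O(2^{jn/2})$.

Finally, we use Marcinkiewicz's theorem \cite[Chapter XII]{Zy}: a sublinear operator between two $\sigma$-finite measure spaces that is of weak types $(p_0,p_0)$ and $(p_1,p_1)$, where $1\le p_0<p_1\le\infty$, is of strong type $(p,p)$ for $p_0<p<p_1$.

\section{$L^p$-boundedness}\label{SEC:Lp}

Throughout this section $0<\rho<1$, $0\le\delta\le\rho$, $\nu\ge0$, and $A=\sigma(x,D)$ with $\sigma\in\Sym^{-\nu}_{\rho,\delta}(G)$. Fix an integer $N>2n/\rho$ and set
\[
r_j=2^{-j\rho},\qquad\omega_j=(2^jr_j)^n=2^{jn(1-\rho)},\qquad w_j(y,u)=\big(1+d(y,u)/r_j\big)^{-N}.
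\]
The local $L^2$ mean of $f$ at the point $u$ and the scale $r_j$ is
\[
E_jf(u)=r_j^{-n/2}\,\|w_j(\cdot,u)f\|_2 .
\]
Implicit constants never depend on $j$, on points of $G$, or on the functions $f,g$. Each involves only finitely many of the constants in \eqref{symb}.

\subsection{Domination by local means}

We first show that slowly varying coefficients hardly move frequencies.

\begin{lem}\label{freq}
Let $0\le\theta<1$, $j\ge1$, $\Gamma\ge0$ and $U\in C^\infty(G\times G)$. Suppose that, for every $u$, the function $U(u,\cdot)$ has frequencies in $I_j$ and
\[
\|\partial_u^\beta U(u,\cdot)\|_2\le C_\beta2^{j\theta|\beta|}\,\Gamma\qquad\text{for all }\beta .
\]
Then $U(x,x)=v(x)+v'(x)$, where $v$ has frequencies in $\widetilde I_j$ and $\|v'\|_{C^M}\le C'_M2^{-jM}\Gamma$ for every $M\in\mathbb N$. Here $C_M'$ depends only on $G$, $\theta$, $M$ and finitely many $C_\beta$.
\end{lem}

\begin{proof}
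Write $U=V+V'$, where $V$ is the orthogonal projection of $U$ onto the frequencies $[0,2^{j-2}]$ in the variable $u$. By \eqref{prod}, $v(x)=V(x,x)$ has frequencies in $\widetilde I_j$. In $V'$ the frequency in $u$ exceeds $2^{j-2}$, while the frequency in $x$ is at most $2^{j+1}$. So, for integers $m\ge s/2\ge0$, Plancherel's theorem gives
\[
\|V'\|_{H^s(G\times G)}\lesssim2^{j(s-2m)}\|L_u^mU\|_{L^2(G\times G)}\lesssim2^{j(s-2m(1-\theta))}\,\Gamma .
\]
Take $s=M+n+1$, so that $H^s(G\times G)\subset C^M(G\times G)$, and then take $m$ large. This gives the bound for $v'(x)=V'(x,x)$.
\end{proof}

The next lemma is the only place where the difference conditions on $\sigma$ are used.

\begin{lem}\label{single}
If $j\ge1$, $f$ has frequencies in $I_j$ and $g\in L^2(G)$, then
\[
|\jp{Af,g}|\lesssim2^{-j\nu}\int_GE_jf(u)\,E_jg(u)\,du .
\]
\end{lem}

\begin{proof}
Write $r=r_j$. For $\zeta\in\mathbb C^\ell$ and $|\alpha|\le N$ let
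\[
H_\alpha(\zeta)=\frac{\overline{\zeta^\alpha}}{\sum_{|\gamma|\le N}|\zeta^\gamma|^2},
\qquad\text{so that}\qquad\sum_{|\alpha|\le N}\zeta^\alpha H_\alpha(\zeta)=1 .
\]
The denominator is a polynomial in $\zeta,\bar\zeta$ of degree $2N$, comparable to $(1+|\zeta|)^{2N}$. Thus $H_\alpha$ and all its derivatives are $O((1+|\zeta|)^{-N})$. Put $h_{\alpha,u}(y)=H_\alpha(q(y^{-1}u)/r)$. Since $|q(y^{-1}u)|\gtrsim d(y,u)$, the chain rule gives
\begin{equation}\label{h}
|\partial_y^\gamma\partial_u^\beta h_{\alpha,u}(y)|\lesssim r^{-|\beta|-|\gamma|}\,w_j(y,u)\qquad\text{for all }\beta,\gamma .
\end{equation}
Multiplying $k_x(y^{-1}x)$ by $\sum\zeta^\alpha H_\alpha(\zeta)=1$, with $\zeta=q(y^{-1}x)/r$, we obtain
\[
Af(x)=U(x,x),\qquad\text{where}\quad U(u,\cdot)=\sum_{|\alpha|\le N}(h_{\alpha,u}f)*\big(r^{-|\alpha|}q^\alpha k_u\big).
\]
The function $U$ is smooth by \eqref{symb}. We claim that
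\begin{equation}\label{claim}
r^{|\beta|}\|\partial_u^\beta U(u,\cdot)\|_2\lesssim2^{-j\nu}\|w_j(\cdot,u)f\|_2\qquad(|\beta|\le n).
\end{equation}

Fix $u$. By the product rule, $r^{|\beta|}\partial_u^\beta U(u,\cdot)$ is a finite sum of terms $(bf)*\kappa$ with
\[
b=r^{|\beta'|}\partial_u^{\beta'}h_{\alpha,u},\qquad
\kappa=r^{|\beta''|-|\alpha|}q^\alpha\partial_u^{\beta''}k_u,\qquad\beta'+\beta''=\beta .
\]
By \eqref{symb},
\[
\|\widehat\kappa(\xi)\|_{op}\lesssim\jp\xi^{-\nu}\big(r\jp\xi^\rho\big)^{-|\alpha|}\big(r\jp\xi^\delta\big)^{|\beta''|}.
\]
This is $O(2^{-j\nu})$ for $\lambda_\xi\in\widetilde I_j$, because $\delta\le\rho$, and it is $O(r^{-N}\jp\xi^n)$ for all $\xi$. By \eqref{h}, Lemma \ref{freq} applies to $(y,x)\mapsto b(y)f(x)$ with $\theta=\rho$ and $\Gamma=\|f\|_2$, and gives $bf=v+v'$. Using \eqref{planch} and $\|v\|_2\le\|bf\|_2+\|v'\|_2$, we get for $M\ge n$
\[
\|(bf)*\kappa\|_2\lesssim2^{-j\nu}\|v\|_2+r^{-N}\|v'\|_{H^n}
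\lesssim2^{-j\nu}\|bf\|_2+r^{-N}2^{-jM}\|f\|_2 .
\]
Now $|b|\lesssim w_j(\cdot,u)$ by \eqref{h}, and $1\lesssim r^{-N}w_j(\cdot,u)$ because $d\le1$. Taking $M\ge2N+\nu$ proves \eqref{claim}.

Apply \eqref{sob} to $u\mapsto U(u,x)$ at the point $u=x$, multiply by $|g(x)|$ and integrate. Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{claim} yield
\begin{align*}
|\jp{Af,g}|&\lesssim r^{-n}\sum_{|\beta|\le n}\int_G\int_{B(u,r)}r^{|\beta|}|\partial_u^\beta U(u,x)|\,|g(x)|\,dx\,du\\
&\lesssim2^{-j\nu}r^{-n}\int_G\|w_j(\cdot,u)f\|_2\,\|g\|_{L^2(B(u,r))}\,du .
\end{align*}
Since $w_j(\cdot,u)\ge2^{-N}$ on $B(u,r)$, the lemma follows.
\end{proof}

Summing over the frequencies gives an estimate in which $f$ and $g$ play the same role. For this reason the symbol of $A^*$ will not be needed.

\begin{prop}\label{dom}
If $f$ has a finite Fourier series and $g\in L^2(G)$, then
\begin{equation}\label{domin}
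|\jp{Af,g}|\lesssim\|f\|_1\|g\|_1+\sum_{j\ge1}2^{-j\nu}\int_GE_j(P_jf)\,E_j(\wP_jg)\,du .
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\jp{Af,g}=\jp{AP_0f,g}+\sum_{j\ge1}\jp{(I-\wP_j)AP_jf,g}+\sum_{j\ge1}\jp{AP_jf,\wP_jg},
\]
and Lemma \ref{single} bounds the last sum. Only finitely many representations enter $P_0$, so $\|AP_0f\|_\infty\lesssim\|f\|_1$. For $j\ge1$, \eqref{planch} and \eqref{symb} show that Lemma \ref{freq} applies to $U(u,\cdot)=(P_jf)*k_u$ with $\theta=\delta$ and $\Gamma=\|P_jf\|_2$. Thus $AP_jf=v+v'$ with $\wP_jv=v$, and
\[
\|(I-\wP_j)AP_jf\|_\infty\lesssim\|v'\|_\infty\lesssim2^{-jn}\|P_jf\|_2\lesssim2^{-jn/2}\|f\|_1 .
\]
These bounds are summable.
\end{proof}

\subsection{A Paley inequality and the main theorem}

The remaining estimate does not involve the operator $A$. We write $t_+=\max(t,0)$.

\begin{prop}\label{paley}
Let $S_jf$ denote either $E_j(P_jf)$ or $E_j(\wP_jf)$. For $1<p<\infty$,
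\[
\Big(\sum_{j\ge1}\big\|\omega_j^{-(\frac1p-\frac12)_+}S_jf\big\|_p^p\Big)^{1/p}\lesssim\|f\|_p .
\]
\end{prop}

\begin{proof}
In both cases $S_jf=E_j(f*K_j)$ with $K_j$ as in \eqref{ker}, and $S_j$ is sublinear. By \eqref{vol}, \eqref{ker} and Plancherel's theorem,
\begin{equation}\label{easy}
\sum_{j\ge1}\|S_jf\|_2^2\lesssim\sum_{j\ge1}\|f*K_j\|_2^2\lesssim\|f\|_2^2,
\qquad\sup_{j\ge1}\|S_jf\|_\infty\lesssim\|f\|_\infty .
\end{equation}
Marcinkiewicz's theorem gives the case $p\ge2$.

For $p<2$, give $\{1,2,\dots\}\times G$ the measure $\mu$ that equals $\omega_j^{-1}du$ on $\{j\}\times G$, and put $Tf(j,u)=\omega_j^{1/2}S_jf(u)$. The assertion is that $T$ maps $L^p(G)$ boundedly to $L^p(\mu)$. This holds for $p=2$ by \eqref{easy}, so it suffices to prove that $T$ is of weak type $(1,1)$.

Since $r_j\ge2^{-j}$, we have $w_j(x,u)\le w_j(y,u)(1+2^jd(x,y))^N$. Hence \eqref{ker} gives $\|w_j(\cdot,u)K_j(y^{-1}\cdot)\|_2\lesssim2^{jn/2}w_j(y,u)$, and by Minkowski's inequality
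\[
Tf(j,u)\lesssim2^{jn}\int_Gw_j(y,u)|f(y)|\,dy .
\]
Also $w_j(\cdot,u)\lesssim\sum_{l=0}^j2^{-(j-l)\rho N}\mathbf 1_{B(u,r_l)}$, because $B(u,r_0)=G$. As $\rho N>n$, we conclude that
\[
Tf(j,u)\lesssim\mathcal Mf(j,u):=\max_{0\le l\le j}\,2^{ln}\int_{B(u,r_l)}|f| .
\]

Fix $t>0$, and call $B(u,r_l)$ \emph{heavy} if $2^{ln}\int_{B(u,r_l)}|f|>t$. For $l=0,1,2,\dots$ in turn, select a maximal family of heavy balls of radius $r_l$ that are disjoint from one another and from all balls selected earlier. Denote the selected balls by $B(u_i,r_{l_i})$. If $\mathcal Mf(j,u)>t$, then $B(u,r_l)$ is heavy for some $l\le j$, so it meets a selected ball with $l_i\le l$. For that $i$ we have $u\in B(u_i,2r_{l_i})$ and $j\ge l_i$. Since $\omega_j$ grows geometrically,
\[
\mu\{\mathcal Mf>t\}\le\sum_i|B(u_i,2r_{l_i})|\sum_{j\ge l_i}\omega_j^{-1}
\lesssim\sum_ir_{l_i}^n\omega_{l_i}^{-1}=\sum_i2^{-l_in}\le\frac{\|f\|_1}t .
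\]
The last step holds because the selected balls are heavy and disjoint.
\end{proof}

\begin{thm}\label{main}
If $1<p<\infty$ and $\nu\ge n(1-\rho)|\frac1p-\frac12|$, then $A$ extends to a bounded operator on $L^p(G)$.
\end{thm}

\begin{proof}
Let $p'$ be the conjugate exponent. The condition on $\nu$ says that
\[
2^{-j\nu}\le\omega_j^{-|\frac1p-\frac12|}=\omega_j^{-(\frac1p-\frac12)_+}\,\omega_j^{-(\frac1{p'}-\frac12)_+}.
\]
Insert this in \eqref{domin}, apply H\"older's inequality in $(j,u)$, and use Proposition \ref{paley} for $p$ and for $p'$. We obtain $|\jp{Af,g}|\lesssim\|f\|_p\|g\|_{p'}$ for all $f,g$ with finite Fourier series. Such functions are dense in $L^p$ and in $L^{p'}$.
\end{proof}

This completes the proof of Theorem \ref{intro}, and hence of Theorem A.

\subsection{The $L^\infty$--$BMO$ bound}

Inequality \eqref{domin} also yields the boundedness statement of \cite[Theorem 4.12]{DR}. Let $F_B$ denote the mean of $F$ over a ball $B$, and let $\|F\|_{BMO}=\sup_B|B|^{-1}\int_B|F-F_B|$.

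\begin{thm}\label{bmo}
If $\nu\ge n(1-\rho)/2$, then $\|Af\|_{BMO}\lesssim\|f\|_\infty$ for all $f\in L^\infty(G)$.
\end{thm}

\begin{proof}
By Theorem \ref{main} and \eqref{easy}, both sides of \eqref{domin} are continuous in $f\in L^2$, so \eqref{domin} holds for $f\in L^\infty$. Let $B=B(z,R)$ with $0<R\le1$, and let $F=Af$. Then $|B|^{-1}\int_B|F-F_B|=\jp{F,a}$, where $a=|B|^{-1}(s-s_B)\mathbf 1_B$ and $s=\operatorname{sgn}(F-F_B)$. Note that $\int a=0$ and $|a|\lesssim R^{-n}\mathbf 1_B$. By \eqref{domin} and \eqref{easy}, it is enough to show that
\[
\sum_{j\ge1}\omega_j^{-1/2}\|E_j(\wP_ja)\|_1\lesssim1 .
\]

Put $t=\max(R,2^{-j})$ and $\tau=\max(t,r_j)$. From \eqref{ker}, using $\int a=0$ and the gradient bound when $R<2^{-j}$, we get
\[
|\wP_ja(x)|\lesssim Rt^{-n-1}(1+d(x,z)/t)^{-2n}.
\]
The weight $W(x)=(1+d(x,z)/\tau)^n$ satisfies $W(u)\le W(y)(1+d(y,u)/r_j)^n$. Since $N>2n$, the Cauchy--Schwarz inequality and \eqref{vol} give
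\[
\|E_j(\wP_ja)\|_1\lesssim\tau^{n/2}\|WE_j(\wP_ja)\|_2\lesssim\tau^{n/2}\|W\wP_ja\|_2\lesssim\frac Rt\Big(\frac\tau t\Big)^{n/2}.
\]
Therefore
\[
\omega_j^{-1/2}\|E_j(\wP_ja)\|_1\lesssim\omega_j^{-1/2}+\min\big\{2^jR,\,(2^jR)^{-n/2}\big\},
\]
and the sum over $j$ is bounded independently of $R$.
\end{proof}

\begin{rem}
The order in Theorem \ref{main} is sharp already on the circle, by the examples of Hirschman and Wainger recalled in \cite[Remark 4.16]{DR}. The operator norms in Theorems \ref{main} and \ref{bmo} are controlled by finitely many seminorms of $\sigma$, but we have not tried to minimise their number.
\end{rem}

\end{document}
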